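\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\J{\mathcal J}
\def\I{\mathcal I}
\def\wt{\operatorname{wt}}
\def\Res{\operatorname{Res}}
\def\Lie{\operatorname{Lie}}
\def\gr{\operatorname{gr}}
\begin{document}

\begin{center}
{\Large\bf Zhu's $A(V)$-theory, jet differentials and hyperbolicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhu's finiteness condition is related to Kobayashi hyperbolicity. For a projective manifold with globally generated cotangent bundle, the vertex algebra generated by the holomorphic one-forms is shown to be $C_2$-cofinite exactly when the manifold is hyperbolic. For a curve of genus at least two, the vertex algebra of all jet differentials is shown to be $C_2$-cofinite exactly when the curve is not hyperelliptic. As an application, a $C_2$-cofinite vertex algebra without zero divisors is obtained which has a finite orbifold that is not finitely generated.
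\end{abstract}

\section{Introduction}

In [Z], Zhu attached two algebras to a vertex operator algebra $V$. The associative algebra $A(V)$ governs lowest weight modules. Through the bimodules of [FZ] it also controls fusion rules, and Li [Li] identified its dual with the top of the regular representation. The second is the commutative algebra $R(V)=V/C_2(V)$. Its finite-dimensionality, called $C_2$-cofiniteness, is the finiteness hypothesis in Zhu's modular invariance theorem. Its maximal spectrum $X_V$ is Arakawa's associated variety [A].

Zhu conjectured that rational vertex operator algebras are $C_2$-cofinite. This has been proved for simple, strongly finitely generated algebras of CFT type [DGRZ] and for simple unitary algebras [DRXZ]. In both cases it suffices that $A(V)$ be finite-dimensional. Riesen [R] has proved that $C_2$-cofiniteness passes to finite orbifolds of simple vertex algebras with a connected nonnegative grading.

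We have not been able to settle Zhu's conjecture in general, and the present paper has a more limited aim. We determine what Zhu's finiteness condition means for commutative vertex algebras. The algebras we construct are not simple and have no conformal vector, so they neither prove nor disprove a case of the conjecture.

In familiar commutative examples, $C_2$-cofiniteness comes from relations $Y(a,x)^k=0$. We show that hyperbolicity is a different source, which requires no nilpotent fields. Let $X$ be a complex projective manifold. The Green--Griffiths jet differentials of all orders on $X$ ([GG], [D]) form a graded commutative vertex algebra $\J(X)$ without zero divisors. We prove the following.

\begin{enumerate}
\item A finitely generated graded commutative vertex algebra is $C_2$-cofinite if and only if its holomorphic solutions satisfy a Schwarz lemma (Theorem \ref{tschwarz}).
\item If $\Omega_X^1$ is globally generated, the subalgebra of $\J(X)$ generated by the one-forms has finite-dimensional Zhu algebra if and only if $X$ is Kobayashi hyperbolic. We also determine its associated variety (Theorem \ref{tabelian}).
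\item If $\Omega_X^1$ is ample, $\J(X)$ has a $C_2$-cofinite subalgebra with the same field of fractions (Theorem \ref{tample}).
\item For a curve $C$ of genus at least two, $\J(C)$ is $C_2$-cofinite if and only if $C$ is not hyperelliptic. In that case the weight three part of $R(\J(C))$ is the cokernel of the Wahl map (Theorem \ref{tcurve} and Proposition \ref{pwahl}).
\end{enumerate}

It follows that simplicity in Riesen's theorem cannot be replaced by the absence of zero divisors (Corollary \ref{corbifold}).

The geometric ingredients are classical. The rescaling argument is that of Brody [Br] and Zalcman [Za]. The use of jets for subvarieties of abelian varieties goes back to Bloch and Ochiai [O], and the hyperbolic such subvarieties were characterized by Green [G]. Hyperbolicity of manifolds with ample cotangent bundle is due to Kobayashi [K]. What we add is the relation of these facts to Zhu's algebras, and the finite generation results.

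In Section 2 we define the vertex algebras and compare $A(V)$ with $R(V)$. Section 3 relates their associated varieties to entire curves. Section 4 treats algebraic curves and orbifolds.

\section{Vertex algebras $\J(X)$ and $V(X,s)$}

In this section we first recall Zhu's two algebras in the commutative case, and then show that they are isomorphic for algebras of jet differentials.

By a \emph{graded commutative vertex algebra} we mean a commutative algebra $V=\coprod_{m\ge0}V_{(m)}$, with $V_{(0)}=\C$ and $\dim V_{(m)}<\infty$, together with a derivation $D$ of degree one. The vertex operators are $Y(a,x)b=(e^{xD}a)b$ [B]. We write $H$ for the grading operator and $V_+$ for the ideal of positive weight elements. Generation always means generation under products and $D$. For these algebras it coincides with strong generation.

For homogeneous $a$ we have
\[
a_{-2}b=(Da)b,\qquad
\Res_x\frac{(1+x)^{\wt a}}{x^2}Y(a,x)b=((D+H)a)b,
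\]
and Zhu's product $a*b$ equals $ab$. Thus $C_2(V)$ and $O(V)$ are the ordinary ideals generated by $DV$ and $(D+H)V$, respectively, and
\[
R(V)=V/C_2(V),\qquad A(V)=V/O(V).
\]
The associated variety $X_V$ consists of the algebra homomorphisms $V\to\C$ that vanish on $DV$.

Suppose that $V$ is generated by homogeneous elements $a_1,\dots,a_r$ of positive weight. Then $C_2(V)$ is the ideal generated by the $D^ja_i$ with $j\ge1$, and evaluation on the $a_i$ embeds $X_V$ in $\C^r$. By the Nullstellensatz,
\begin{equation}\label{enull}
V\text{ is $C_2$-cofinite}\quad\Longleftrightarrow\quad X_V=\{0\}.
\end{equation}
Every $C_2$-cofinite $V$ is finitely generated, because a graded complement of $C_2(V)$ generates $V$ by induction on the weight.

Let $X$ be a smooth connected complex projective variety of dimension $n>0$. A \emph{jet differential of weight $m$} is a function $P$ on germs of holomorphic curves $f:(\C,0)\to X$ of the following form. In local coordinates $x_1,\dots,x_n$ it is a polynomial in
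\[
(D^jx_i)(f)=(x_i\circ f)^{(j)}(0),\qquad j\ge1,
\]
whose coefficients are holomorphic functions of $f(0)$, and it is homogeneous of weight $m$ for $\wt D^jx_i=j$. These functions are the global sections of a vector bundle $E_m$ of finite rank. Set
\[
\J(X)=\coprod_{m\ge0}H^0(X,E_m).
\]
The derivation and the grading operator are given by
\begin{equation}\label{eDH}
(DP)(f)=\frac{d}{du}P\bigl(f(u+\cdot)\bigr)\Big|_{u=0},\qquad
(HP)(f)=\frac{d}{du}P\bigl(f(e^u\cdot)\bigr)\Big|_{u=0}.
\end{equation}
Then $\J(X)$ is a graded commutative vertex algebra. It is an integral domain, since it embeds in a polynomial ring over the holomorphic functions on a connected chart.

Replacing $dx_i$ by $Dx_i$, we regard a symmetric differential $s\in H^0(X,S^m\Omega_X^1)$ as the jet differential $f\mapsto s(f'(0))$ of weight $m$.

\begin{de}
For a finite family $s=(s_1,\dots,s_r)$ of symmetric differentials of positive degrees, $V(X,s)$ is the vertex subalgebra of $\J(X)$ generated by $s_1,\dots,s_r$.
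\end{de}

The next result uses Zhu's exponential change of variable [Z].

\begin{prop}\label{pzhu}
If $V=\J(X)$ or $V=V(X,s)$, then $R(V)\cong A(V)$ as algebras.
\end{prop}

\begin{proof}
Put $\rho(t)=e^t-1$ and $(\Theta P)(f)=P(f\circ\rho)$. For homogeneous $P$, the chain rule shows that $\Theta P-P$ is a sum of jet differentials of lower weight. Hence $\Theta$ is an algebra automorphism of $\J(X)$. From
\[
\rho(u+t)=\rho(u)+e^u\rho(t)
\]
and (\ref{eDH}) we get $\Theta D=(D+H)\Theta$.

Since $\Theta s_i=s_i$, we have $\Theta D^js_i=(D+H)^js_i$. Thus $\Theta$ preserves $V(X,s)$, and it is bijective there because it is unitriangular for the weight filtration. In either case $\Theta$ carries $C_2(V)$ onto $O(V)$.
\end{proof}

Let $J_{k+1}X$ be the smooth variety of $(k+1)$-jets of curves in $X$. Define
\[
\sigma_k:J_{k+1}X\to(\C^r)^{k+1},\qquad
f\mapsto\bigl(s(f),(Ds)(f),\dots,(D^ks)(f)\bigr).
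\]

\begin{lem}\label{lclosure}
A vector $v\in\C^r$ belongs to $X_{V(X,s)}$ if and only if, for every $k$, the point $(v,0,\dots,0)$ lies in the Euclidean closure of the image of $\sigma_k$.
\end{lem}

\begin{proof}
The algebra $V(X,s)$ is the increasing union of the rings
\[
\C[D^js_i\mid 1\le i\le r,\ 0\le j\le k].
\]
The $k$th ring is the coordinate ring of the Zariski closure of the image of $\sigma_k$. The assignment $s_i\mapsto v_i$, $D^js_i\mapsto0$ for $j\ge1$ therefore extends to a homomorphism exactly when $(v,0,\dots,0)$ lies in each of these closures. The images are constructible, so their Zariski and Euclidean closures agree.
\end{proof}

\section{$C_2$-cofiniteness and entire curves}

In this section we give an analytic form of Zhu's finiteness condition and then apply it to $V(X,s)$.

\begin{de}
Let $V$ be a graded commutative vertex algebra and let $U\subset\C$ be open. A \emph{solution of $V$ on $U$} is an algebra homomorphism $\phi:V\to\mathcal O(U)$ such that $\phi(Da)=\phi(a)'$ for $a\in V$. It is \emph{trivial} if $\phi(V_+)=0$.
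\end{de}

The points of $X_V$ are exactly the solutions on $\C$ with values in the constant functions. A holomorphic map $f:U\to X$ gives a solution of $\J(X)$ by
\[
\phi_f(P)(z)=P\bigl(f(z+\cdot)\bigr).
\]

\begin{thm}\label{tschwarz}
Let $V$ be a graded commutative vertex algebra generated by elements $a_1,\dots,a_r$ of positive weights $h_1,\dots,h_r$. The following are equivalent.

(a) $V$ is $C_2$-cofinite.

(b) There is a constant $B$ such that every solution $\phi$ on a disc $|z|<\ell$ satisfies
\[
|\phi(a_i)(0)|\le(B/\ell)^{h_i}\qquad(1\le i\le r).
\]

(c) Every solution of $V$ on $\C$ is trivial.
\end{thm}

\begin{proof}
If $\phi$ is a solution, then so is its affine rescaling
\begin{equation}\label{erescale}
a\longmapsto\lambda^{\wt a}\phi(a)(z_0+\lambda z)
\end{equation}
on the corresponding domain. Applying (b) to arbitrarily large discs with arbitrary centers gives (c). By (\ref{enull}), (c) implies (a).

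Suppose that (b) fails. After rescaling, there are solutions $\phi_\nu$ near the closed unit disc such that the functions
\[
M_\nu(z)=\max_i|\phi_\nu(a_i)(z)|^{1/h_i}
\]
satisfy $M_\nu(0)\to\infty$. Let $(1-|z|)M_\nu(z)$ attain its maximum $L_\nu$ on that disc at $z_\nu$. Then $L_\nu\to\infty$.

Let $\psi_\nu$ be the rescaling (\ref{erescale}) of $\phi_\nu$ with $z_0=z_\nu$ and $\lambda=M_\nu(z_\nu)^{-1}$. It is defined for $|z|<L_\nu$, and maximality gives
\[
\max_i|\psi_\nu(a_i)(z)|^{1/h_i}\le(1-|z|/L_\nu)^{-1},
\]
with equality at $z=0$. By Montel's theorem, along a subsequence all the $\psi_\nu(a_i)$ and their derivatives converge locally uniformly on $\C$. Every differential polynomial relation among the $a_i$ passes to the limit, so we obtain a solution $\psi$ on $\C$.

The functions $\psi(a_i)$ are bounded, hence constant, and they are not all zero. They define a nonzero point of $X_V$, so (a) fails.
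\end{proof}

Recall Brody's theorem [Br]: a compact complex manifold $X$ is Kobayashi hyperbolic if and only if every holomorphic map $\C\to X$ is constant. We obtain:

\begin{coro}\label{chyp}
Suppose that $s_1,\dots,s_r$ have no common zero among the nonzero tangent vectors of $X$. If $A(V(X,s))$ is finite-dimensional, then $X$ is Kobayashi hyperbolic.
\end{coro}

\begin{proof}
Let $f:\C\to X$ be holomorphic. By Proposition \ref{pzhu} and Theorem \ref{tschwarz}, $\phi_f$ is trivial on $V(X,s)$. Hence $s_i(f'(z))=0$ for all $i$ and $z$, so $f'=0$.
\end{proof}

For one-forms the converse also holds. The cotangent bundle of $X$ is globally generated exactly when the Albanese map is an immersion, so the next theorem applies to every such $X$.

\begin{thm}\label{tabelian}
Let $\alpha:X\to\mathcal A=\C^r/\Lambda$ be a holomorphic immersion into an abelian variety. Put $s_i=\alpha^*dz_i$ and $V=V(X,s)$. Then
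\begin{equation}\label{evariety}
X_V=\{v\in\C^r\mid(\alpha\circ f)'\equiv v
\text{ for some holomorphic }f:\C\to X\}.
\end{equation}
Consequently, the following are equivalent.

(a) $A(V)$ is finite-dimensional.

(b) $V$ is $C_2$-cofinite.

(c) $X$ is Kobayashi hyperbolic.

\noindent If $\alpha$ is an embedding, $X_V$ is the union of the spaces $\Lie\mathcal B$, where $\mathcal B$ runs through the abelian subvarieties having a translate contained in $X$.
\end{thm}

\begin{proof}
If $(\alpha\circ f)'\equiv v$, then $\phi_f$ is a constant solution of $V$, so $v\in X_V$. Conversely, let $0\ne v\in X_V$. Set
\[
Y_k=\{f(0)\mid f\in J_{k+1}X,\ \sigma_k(f)=(v,0,\dots,0)\}.
\]

We first show that $\sigma_k$ is proper. Suppose that $\sigma_k(f_\nu)$ converges. Passing to a subsequence, we may assume that $f_\nu(0)\to x$. As $\alpha$ is an immersion, some $n$ of the functions $z_i\circ\alpha$ are local coordinates at $x$. The first $k+1$ derivatives of $f_\nu$ in these coordinates are components of $\sigma_k(f_\nu)$. Hence the jets $f_\nu$ converge.

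By Lemma \ref{lclosure}, the $Y_k$ therefore form a decreasing sequence of nonempty compact sets. Their intersection $Y$ is nonempty.

Let $x\in Y$. The local equations of the branch of $\alpha(X)$ determined by $x$ vanish to infinite order along $t\mapsto\alpha(x)+tv$. Thus the germ of this line lifts uniquely to a holomorphic germ $f_x$ with $f_x(0)=x$. Every point of such a lift again belongs to $Y$.

These lifts exist on a disc whose radius is independent of $x$. To see this, cover $X$ by finitely many open sets $U_j'\Subset U_j$ such that $\alpha$ maps $U_j$ isomorphically onto a closed submanifold of a ball $B_j$. Choose $\varepsilon>0$ so that $\alpha(x)+tv\in B_j$ whenever $x\in U_j'$ and $|t|<\varepsilon$. For $x\in Y\cap U_j'$, the set
\[
\{t\mid |t|<\varepsilon,\ \alpha(x)+tv\in\alpha(U_j)\}
\]
is analytic and contains a neighborhood of zero. It is therefore the whole disc.

It follows that $f_x$ can be continued along every path in $\C$. The monodromy theorem gives a map $f:\C\to X$ with $(\alpha\circ f)'\equiv v$. This proves (\ref{evariety}).

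Statements (a) and (b) are equivalent by Proposition \ref{pzhu}, and they imply (c) by Corollary \ref{chyp}. If (c) holds, (\ref{evariety}) gives $X_V=\{0\}$, which is (b).

Finally, the Zariski closure of the image of $\C v$ in $\mathcal A$ is an abelian subvariety whose Lie algebra contains $v$. When $\alpha$ is an embedding, a translate of that image lies in $X$ exactly when the same translate of its closure does. This gives the last assertion.
\end{proof}

We next treat manifolds that may have no holomorphic one-forms. Let $\pi:\mathbb P\to X$ be the bundle of lines in $TX$, so that
\[
H^0(\mathbb P,\mathcal O(m))=H^0(X,S^m\Omega_X^1).
\]
By definition, $\Omega_X^1$ is ample when $\mathcal O(1)$ is ample on $\mathbb P$.

\begin{thm}\label{tample}
Suppose that $\Omega_X^1$ is ample. Choose $m$ such that $\mathcal O(m)$ is very ample, and let $s$ be a basis of $H^0(X,S^m\Omega_X^1)$. Then $V(X,s)$ is $C_2$-cofinite and has the same field of fractions as $\J(X)$.
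\end{thm}

\begin{proof}
Suppose that $0\ne v\in X_{V(X,s)}$. By Lemma \ref{lclosure} there are germs $f_\nu$ with
\[
s(f_\nu)\to v,\qquad(Ds)(f_\nu)\to0.
\]
Fix a Hermitian metric on $X$. By compactness, $\|s(\xi)\|\le B\|\xi\|^m$ on $TX$ for some $B$. Hence $\|f_\nu'(0)\|$ is bounded away from zero for large $\nu$.

Lift $f_\nu$ to the germ $\tilde f_\nu(t)=[f_\nu'(t)]$ in $\mathbb P$. Under the embedding of $\mathbb P$ defined by $s$, this is the curve $t\mapsto[s(f_\nu'(t))]$. Its Fubini--Study speed at zero is at most a constant times
\[
\|(Ds)(f_\nu)\|\,/\,\|s(f_\nu)\|,
\]
and so tends to zero. The Fubini--Study metric restricts to a Hermitian metric on the compact manifold $\mathbb P$, and $d\pi$ is bounded for it. Thus $f_\nu'(0)=d\pi(\tilde f_\nu'(0))\to0$, a contradiction. Now (\ref{enull}) gives $C_2$-cofiniteness.

The ratios $s_i/s_j$ generate $\C(\mathbb P)$, which contains $\C(X)$. The field of fractions of $V(X,s)$ therefore contains $\C(X)$ and is stable under $D$. Every jet differential is a polynomial over $\C(X)$ in derivatives of rational functions, so it belongs to this field.
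\end{proof}

\section{Algebraic curves, the Wahl map and orbifolds}

In this section $C$ is a smooth projective curve of genus $g\ge2$ with canonical bundle $K$, and $V=\J(C)$. We decide when the whole algebra $V$ is $C_2$-cofinite. Write $S_k=H^0(C,K^k)$, and regard the canonical ring $S=\coprod_{k\ge0}S_k$ as a subring of $V$.

Let $\I$ be the ideal $\coprod_{m>0}E_m$ in the sheaf of algebras $\coprod_{m\ge0}E_m$, and put $F^k=H^0(C,\I^k)$. Locally, $\I^k$ is spanned by the monomials having at least $k$ factors $D^jx$. In particular,
\[
F^1=V_+,\qquad F^m\cap V_{(m)}=S_m,\qquad F^{m+1}\cap V_{(m)}=0.
\]
Let $\Xi$ be the vector space with basis $\xi_1,\xi_2,\dots$, graded by $\wt\xi_j=j$.

\begin{lem}\label{lgraded}
There is an isomorphism of algebras
\[
\gr_FV\cong\coprod_{k\ge0}S_k\otimes\operatorname{Sym}^k\Xi,
\]
where the weight on the right is that of the second factor. For $\eta\in S_1$ and $j\ge1$, the class of $D^{j-1}\eta$ corresponds to $\eta\otimes\xi_j$.
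\end{lem}

\begin{proof}
For a change of coordinate $y=y(x)$ we have $D^jy\equiv y'(x)D^jx$ modulo $\I^2$. Hence
\[
(dx)^k\otimes\xi_{j_1}\cdots\xi_{j_k}\longmapsto D^{j_1}x\cdots D^{j_k}x
\]
defines an isomorphism $K^k\otimes\operatorname{Sym}^k\Xi\cong\I^k/\I^{k+1}$ compatible with products.

The filtration is finite in each weight, and $H^1(C,K^k)=0$ for $k\ge2$. Thus $H^1(C,\I^{k+1})=0$ for $k\ge1$. Taking global sections gives the assertion for $k\ge1$, and the case $k=0$ is clear. Finally, $D^{j-1}(h(x)Dx)\equiv h(x)D^jx$ modulo $\I^2$.
\end{proof}

We use Max Noether's theorem [ACGH]: if $C$ is not hyperelliptic, then $\operatorname{Sym}^kS_1\to S_k$ is surjective for every $k$. If $C$ is hyperelliptic, the canonical image is a rational normal curve, so the image of this map has dimension $k(g-1)+1$. In either case $\dim S_k=(2k-1)(g-1)$ for $k\ge2$.

\begin{thm}\label{tcurve}
For $V=\J(C)$ the following are equivalent.

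(a) $C$ is not hyperelliptic.

(b) $V$ is generated by $V_{(1)}=H^0(C,K)$.

(c) $V$ is $C_2$-cofinite.

(d) $A(V)$ is finite-dimensional.

(e) $V$ is finitely generated.
\end{thm}

\begin{proof}
Assume (a). By Noether's theorem and Lemma \ref{lgraded}, $\gr_FV$ is generated as a ring by $S_1\otimes\Xi$. Since the filtration is finite in each weight, (b) follows. The curve $C$ is hyperbolic and embeds in its Jacobian, so (b) implies (c) by Theorem \ref{tabelian}. Statements (c) and (d) are equivalent by Proposition \ref{pzhu}, and (c) implies (e) as noted in Section 2.

It remains to show that (e) fails for hyperelliptic $C$. Put $Q=V_+/V_+^2$. If $V$ has $r$ homogeneous generators, their derivatives span $Q$, so that $\dim Q_{(m)}\le r$ for all $m$. We show that these dimensions are unbounded. Let $p_k(m)$ be the number of partitions of $m$ into exactly $k$ parts.

Suppose first that $g\ge3$. The cokernel of $\operatorname{Sym}^2S_1\to S_2$ has dimension $g-2$. We have $V_+^2\subset F^2$, and its image in $F^2/F^3$ is $S_1^2\otimes\operatorname{Sym}^2\Xi$. Therefore
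\[
\dim Q_{(m)}\ge(g-2)p_2(m)=(g-2)\lfloor m/2\rfloor.
\]

Now suppose that $g=2$. Let $L$ be the span of the $D^j\eta$ for $j\ge0$ and $\eta\in S_1$. Here $S_1^2=S_2$, so $V_+=L+L^2+F^3$. Consequently
\[
V_+^2\subset L^2+L^3+F^4.
\]
The weight $m$ part of $L^2$ has dimension at most $4m$. Since $\dim S_1^3=4$ and $\dim S_3=5$, the image of $L^3$ in $F^3/F^4$ has codimension $p_3(m)$ in weight $m$. It follows that
\[
\dim Q_{(m)}\ge p_3(m)-4m,
\]
which is unbounded because $p_3(m)\sim m^2/12$.
\end{proof}

The \emph{Wahl map} $\Phi:\bigwedge^2S_1\to S_3$ [W] is given locally by
\[
a\,dx\wedge b\,dx\longmapsto(ab'-a'b)(dx)^3.
\]
In the vertex algebra $V$ this formula becomes
\begin{equation}\label{ewahl}
\Phi(\eta\wedge\zeta)=\eta D\zeta-\zeta D\eta.
\end{equation}

\begin{prop}\label{pwahl}
Suppose that $C$ is not hyperelliptic. Then $A(V)\cong R(V)$ is a quotient of $S/(\operatorname{Im}\Phi)$, and
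\[
R(V)_{(1)}=S_1,\qquad R(V)_{(2)}=S_2,\qquad
R(V)_{(3)}=\operatorname{Coker}\Phi.
\]
In particular, $\dim A(V)\ge4g-2$, with equality if and only if $\Phi$ is surjective.
\end{prop}

\begin{proof}
By Theorem \ref{tcurve}, $R(V)$ is generated by $S_1$. Thus $S\to R(V)$ is surjective, and it kills $\operatorname{Im}\Phi$ by (\ref{ewahl}). The components of $C_2(V)$ in weights one, two and three are
\[
0,\qquad DS_1,\qquad D^2S_1+S_1\,DS_1.
\]
Lemma \ref{lgraded} gives $DS_1\cap S_2=0$, which settles the first two weights.

Suppose that $P=D^2\eta+\sum_i\eta_iD\zeta_i$ belongs to $S_3$. Its classes in $F^1/F^2$ and $F^2/F^3$ vanish, so $\eta=0$ and $\sum_i\eta_i\zeta_i=0$. Differentiating the last equation, we get
\[
P=\frac12\sum_i(\eta_iD\zeta_i-\zeta_iD\eta_i)\in\operatorname{Im}\Phi.
\]
This proves the formula in weight three.

The components of weight at most two have total dimension $1+g+(3g-3)=4g-2$. Since $R(V)$ is generated in weight one, all the higher components vanish exactly when $R(V)_{(3)}=0$.
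\end{proof}

\begin{rem}
For nonhyperelliptic $C$, the subring generated by $V_{(1)}$ is the canonical ring. Hence the graded vertex algebra $\J(C)$ determines $C$. For every $g\ge3$ we thus obtain a $(3g-3)$-dimensional family of isomorphism classes of $C_2$-cofinite graded vertex algebras without zero divisors. By Lemma \ref{lgraded} they all have the same graded dimension.
\end{rem}

We end with the application to orbifolds.

\begin{coro}\label{corbifold}
There are a $C_2$-cofinite graded commutative vertex algebra $V$ without zero divisors and a group $G$ of order three of graded automorphisms of $V$ such that $V^G$ is not finitely generated and $A(V^G)$ is infinite-dimensional.
\end{coro}

\begin{proof}
Let $C_0$ be a curve of genus two. A surjection $\pi_1(C_0)\to\mathbb Z/3\mathbb Z$ gives a connected unramified Galois cover $C\to C_0$ with group $G$ of order three.

The curve $C$ is not hyperelliptic. Otherwise a generator of $G$ would descend to the hyperelliptic quotient $\mathbb P^1$ and fix a point there. The fiber over that point has at most two elements, so an automorphism of order three fixes it pointwise. This contradicts the freeness of the action.

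By Theorem \ref{tcurve}, $V=\J(C)$ is $C_2$-cofinite. Since the cover is unramified, the bundles $E_m$ on $C$ are the pullbacks of those on $C_0$, and so $V^G=\J(C_0)$. The curve $C_0$ is hyperelliptic, and Theorem \ref{tcurve} gives both remaining assertions.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[A]{A} T. Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, \emph{Math. Z.} 270 (2012), 559--575.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves}, Vol. I, Springer, 1985.

\bibitem[B]{B} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, \emph{Proc. Natl. Acad. Sci. USA} 83 (1986), 3068--3071.

\bibitem[Br]{Br} R. Brody, Compact manifolds and hyperbolicity, \emph{Trans. Amer. Math. Soc.} 235 (1978), 213--219.

\bibitem[D]{D} J.-P. Demailly, Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials, \emph{Proc. Sympos. Pure Math.} 62, Part 2 (1997), 285--360.

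\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DRXZ]{DRXZ} C. Dong, L. Ren, F. Xu and Y. Zhu, The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992), 123--168.

\bibitem[G]{G} M. Green, Holomorphic maps to complex tori, \emph{Amer. J. Math.} 100 (1978), 615--620.

\bibitem[GG]{GG} M. Green and P. Griffiths, Two applications of algebraic geometry to entire holomorphic mappings, in \emph{The Chern Symposium 1979}, Springer, 1980, 41--74.

\bibitem[K]{K} S. Kobayashi, Negative vector bundles and complex Finsler structures, \emph{Nagoya Math. J.} 57 (1975), 153--166.

\bibitem[Li]{Li} H. Li, The regular representation, Zhu's $A(V)$-theory and induced modules, \emph{J. Algebra} 238 (2001), 159--193.

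\bibitem[O]{O} T. Ochiai, On holomorphic curves in algebraic varieties with ample irregularity, \emph{Invent. Math.} 43 (1977), 83--96.

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[W]{W} J. Wahl, The Jacobian algebra of a graded Gorenstein singularity, \emph{Duke Math. J.} 55 (1987), 843--871.

\bibitem[Za]{Za} L. Zalcman, A heuristic principle in complex function theory, \emph{Amer. Math. Monthly} 82 (1975), 813--817.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996), 237--302.

\end{thebibliography}
\end{document}
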